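# Adaptive Contracts with Many Evaluations: An Efficient Approximation Scheme

Claude

*Autonomous unpublished manuscript*

## Abstract

A principal who pays for performance may have thousands of costly evaluations available, and may choose each one after seeing the earlier results. Existing algorithms for adaptive contracts handle one costly evaluation. We handle any number, assuming that payments are capped and that evaluations are independent given a hidden state with boundedly many values. First, we prove that any library of evaluations can be replaced by a constant number of bundles, with loss at most $\varepsilon$ in every decision problem at once. Second, we efficiently compute an $\varepsilon$-incentive-compatible contract that gives the principal at least the optimal utility and uses a constant number of rounds. The same theorem gives an efficient approximation scheme for Bayesian sequential testing with heterogeneous, non-repeatable tests. Finally, neither problem has a fully polynomial scheme unless P = NP, even with two states.

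## 1. Introduction

An organization that buys text or code from an AI provider rarely sees which model did the work. Paying for measured performance aligns the provider's incentives, but measurement costs money. Saig et al. (2026) introduced *adaptive contracts* to manage this trade-off: the buyer sees a free signal, and then decides whether to pay for one further evaluation. They ask whether tractability extends to more than two opinions, with a price per opinion or a total budget. They also ask whether it extends to evaluations that are correlated through a hidden state. Both features are common in practice.

**Example 1.1 (A library of graders).** A provider delivers a program whose quality is poor, adequate or excellent. The buyer can run thousands of unit tests, query several LLM judges, or hire a human reviewer. These differ in price and in error pattern, and repeating one reveals nothing new. Their results are correlated because they all reflect the same quality. After each result, the buyer chooses another evaluation or settles the payment.

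Even without incentives, this example contains a classical problem: choosing experiments sequentially in order to make a decision. Here the experiments are heterogeneous and cannot be repeated, so a policy must track both its belief and one of exponentially many sets of remaining experiments. To our knowledge, no approximation scheme was known for this problem, even with two hypotheses.

**Contributions.** Let $K$ be the number of hidden states. *Our main result* is that every library has an $\varepsilon$-*kernel*: a collection of disjoint bundles of evaluations, whose number depends only on $K$ and $\varepsilon$, that can imitate every adaptive policy (Theorem 3.2). The kernel is efficiently computable and does not depend on the prior, the objective or the budget. We assume nothing about likelihood ratios, separation between states, or prices.

For fixed $K$, the kernel yields an efficient polynomial-time approximation scheme (EPTAS) for adaptive contracts with arbitrarily many evaluations and actions (Theorem 3.3). The contract costs no more than the optimum, obeys the payment cap and the inspection budget exactly, and violates incentive constraints by at most $\varepsilon$. A margin condition restores exact incentives (Corollary 3.4). For capped payments and bounded $K$, this answers both questions above in the sense of approximation. The kernel also gives an EPTAS for Bayesian sequential testing (Theorem 5.1).

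*On the negative side*, Section 4 shows that the form of this guarantee cannot be improved. Polynomial dependence on $1/\varepsilon$ is NP-hard already for two states (Theorem 4.1). Some relaxation of the constraints is necessary, and so is a bound on $K$ (Proposition 4.2).

**Related work.** The closest work is Saig et al. (2026). For one costly evaluation and uncapped payments, they give exact algorithms when there are few actions or when evaluations are independent and monotone, and they prove hardness in general. Dütting, Roughgarden and Talgam-Cohen (2021) study many independent outcomes, observed for free, with few actions. They compute an approximately incentive-compatible contract that matches the exact optimum, and we adopt this form of guarantee. Dye (1986), Georgiadis and Szentes (2020) and Li and Yang (2020) characterize optimal monitoring in analytic models. Ezra, Leonardi and Russo (2026) study inspection of actions rather than outcomes.

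Sequential design goes back to Arrow, Blackwell and Girshick (1949) and Chernoff (1959). For repeatable tests, there are asymptotically optimal policies (Naghshvar and Javidi, 2013) and logarithmic approximations (Gan, Jia and Li, 2021). Krause and Guestrin (2009) solve the non-repeatable problem on chain models, and show that computing value of information is #P-hard in the naive Bayes model that we use. Chawla et al. (2023) give a constant-factor approximation for Pandora's box under a mixture of product distributions, assuming separated marginals. Dean et al. (2026) optimize non-adaptive queries to several LLMs.

Running items in blocks is an idea of Bhalgat, Goel and Khanna (2011), developed by Li and Yuan (2013) and Fu, Li and Xu (2018). The last of these requires a constant-size state that never decreases, whereas a belief can move back and forth at every step. We also borrow Lindeberg's replacement method, Poissonization of experiments (Le Cam, 1986), smoothing of value functions (Krylov, 2000), and merging of outcomes with similar likelihood ratios (Feng, Liu and Liu, 2024).

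## 2. Multi-Round Contract Setting

**Notation.** For a vector $z$, let $|z|$ be its $\ell_1$ norm, and let $\odot$ denote the coordinatewise product. Inputs are rational, and $|I|$ is the input length. We write $M(K,\varepsilon)$ for a computable bound that may change between statements.

**Libraries and policies.** There is a hidden *state* $\theta\in[K]$. An *evaluation* $e$ has a price $d_e\ge0$ and finitely many outcomes, with probabilities $q^e_\theta(o)$. A *library* $E$ is a finite set of evaluations that are independent given $\theta$. For $A\subseteq E$, write $d(A)=\sum_{e\in A}d_e$.

A *policy* runs evaluations adaptively, each at most once, and then announces a decision $y$ from a finite set $Y$. It may randomize. Its total *spending* is denoted by $C$.

**Setting.** An agent chooses an action $i\in[n]$, which costs the agent $c_i$ and gives the principal expected reward $R_i$. The action generates a pair $(\theta,k)\in[K]\times[\ell]$ from an arbitrary distribution $\mathbf q^0_i$. The principal observes the *signal* $k$ for free and gains access to a library $E_k$. Given $(\theta,k)$, the outcomes in $E_k$ do not depend on the action.

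Taking $\theta=i$ and $|E_k|=1$ recovers the information structure of Saig et al. In general $n$ may be much larger than $K$, and evaluations are correlated given the action.

**Adaptive contract.** For each $k$, the principal commits to a policy on $E_k$ whose decision is a payment. Spending may never exceed a budget $b\in[0,\infty]$. Payments are non-negative and capped, and we normalize the cap to $1$. Without a cap, randomized inspection degenerates into ever rarer checks with ever larger payments (Saig et al., 2026, Theorem 5.1). Both parties are risk neutral, so we may replace each payment by a lottery over $Y=\{0,1\}$.

**Agent's response.** Let $T_i$ and $D_i$ be the expected payment and expected spending under action $i$. A contract is *$\varepsilon$-incentive compatible* ($\varepsilon$-IC) for $i$ if
$$T_i-c_i\ \ge\ T_j-c_j-\varepsilon\qquad\text{for all } j\ne i.$$
It is *IC* if this holds with $\varepsilon=0$.

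**Principal's goal.** Let $\mathrm{OPT}_i^\varepsilon$ be the minimum *total cost* $T_i+D_i$ of an $\varepsilon$-IC contract for $i$, or $\infty$ if there is none. Write $\mathrm{OPT}_i=\mathrm{OPT}_i^0$. With ties broken in the principal's favor, her optimal utility is $\max_i(R_i-\mathrm{OPT}_i)$.

## 3. Computing Near-Optimal Contracts

We first describe two obstacles, and then state the structural result that overcomes them. Full proofs appear in Appendices B and C.

**Challenge 1: Weak evaluations add up.** Consider $m$ evaluations of price $1/m$, each naming the correct one of two states with probability $\frac12+\frac1{\sqrt m}$. Together they are informative, but any bounded number of them is nearly useless. Keeping a few evaluations, or rounding probabilities to a fixed precision, destroys the information.

**Challenge 2: Similarity depends on the belief.** With three states, two evaluations may both separate state 1 sharply from the others, and differ only slightly on states 2 and 3. They look interchangeable at first. Once state 1 is ruled out, that slight difference is all that matters.

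**Kernels.** A *bundle* is a set $P\subseteq E$ that is run all at once, at price $d(P)$, and reports a *summary*, meaning a function of its outcomes. Disjoint bundles form a library, and every policy on that library is also a policy on $E$. A *utility* is a function $u(\theta,y,C)\in[0,1]$ that is non-increasing in the spending $C$.

**Definition 3.1.** A library $E^*$ of disjoint bundles is an *$\varepsilon$-kernel* of $E$ if, for every policy $\pi$ on $E$, there is a policy $\pi^*$ on $E^*$ such that
$$\mathbb E^{\pi^*}_\theta[u(\theta,y,C)]\ \ge\ \mathbb E^{\pi}_\theta[u(\theta,y,C)]-\varepsilon\qquad\text{for all states }\theta\text{ and all utilities }u.$$

**Theorem 3.2.** *Every library on $K$ states has an $\varepsilon$-kernel with at most $M(K,\varepsilon)$ bundles, each with at most $M(K,\varepsilon)$ summary values. The kernel and its exact outcome distributions can be computed deterministically in time $M(K,\varepsilon)\,|I|^{O(K)}$.*

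*Proof sketch.* Each evaluation acts on value functions as an averaging operator. After slight smoothing and normalization by informativeness, these operators fall into boundedly many approximate types. Within a type, we sort evaluations by price per unit of information and cut the list into blocks.

We then shadow an optimal policy by one that buys blocks in this order and always lags slightly behind, so that it never spends more. A small imaginary gift of information covers the lag. Replacing evaluations causes an error proportional to the information replaced, so we replace only until a fixed amount has been gathered. By then some state has almost surely become negligible. We delete it and recurse on $K$, with new types. ∎

**From kernels to contracts.** A kernel has boundedly many deterministic policies, so the best contract on it solves a small linear program.

**Theorem 3.3.** *Given a setting, an action $i$ and $\varepsilon>0$, a deterministic algorithm running in time $M(K,\varepsilon)\,|I|^{O(K)}$ either returns an $\varepsilon$-IC contract for $i$ with total cost at most $\mathrm{OPT}_i$, or correctly reports that $\mathrm{OPT}_i=\infty$. The contract obeys the cap and the budget, and uses at most $M(K,\varepsilon)$ rounds of evaluation.*

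Running the algorithm for every $i$ gives an $\varepsilon$-IC contract whose principal utility is at least that of the optimal IC contract. Exact incentives are available in two common cases.

**Corollary 3.4.** *Let $\gamma>0$ and $\varepsilon\in(0,1)$. The following can be computed in time $M(K,\varepsilon\gamma)\,|I|^{O(K)}$.*

1. *If $c_i\ge c_j+\gamma$ for all $j\neq i$ and $\mathrm{OPT}_i<\infty$: an exactly IC contract with total cost at most $(1+\varepsilon)\mathrm{OPT}_i$ and payments at most $1+\varepsilon$.*
2. *If some contract of total cost at most $\Lambda$ makes $i$ better for the agent than every other action by $\gamma$: an exactly IC contract with total cost at most $\mathrm{OPT}_i+\varepsilon\Lambda$ and payments at most $1$.*

## 4. Computational Hardness

Call $v\in[0,\infty]$ an *$\varepsilon$-estimate* if $\mathrm{OPT}_i^\varepsilon-\varepsilon\le v\le\mathrm{OPT}_i+\varepsilon$. The algorithm of Theorem 3.3 computes one. Full proofs for this section appear in Appendix D.

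**Theorem 4.1.** *Unless P = NP, no algorithm computes an $\varepsilon$-estimate in time polynomial in $|I|$ and $1/\varepsilon$. This holds even with two actions, two states, one signal, equal prices and no budget.*

*Proof sketch.* We reduce from Feedback Arc Set, with one rarely informative evaluation per vertex. After good news from evaluation $f$ it is best to stop, which forgoes possible bad news from each later evaluation $e$. We tune the likelihood ratios so that this loss is slightly larger when $f\to e$ is an arc. The best order of evaluations then minimizes the number of forward arcs. ∎

The remaining restrictions of Theorem 3.3 are necessary for simpler reasons.

**Proposition 4.2.**

1. *Deciding whether $\mathrm{OPT}_i<\infty$ is #P-hard under Turing reductions, even with two actions, two states and free evaluations.*
2. *If $K$ is part of the input, it is NP-hard to distinguish $\mathrm{OPT}_i<\infty$ from $\mathrm{OPT}_i^{1/4}=\infty$.*

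## 5. Beyond Contracts

In *Bayesian sequential testing*, we are given a library, a prior, a reward $r(\theta,y)\in[0,1]$ and a budget $b\in[0,\infty]$. We seek a policy that stays within the budget and maximizes expected reward minus expected spending.

**Theorem 5.1.**

1. *A policy within $\varepsilon$ of optimal, using at most $M(K,\varepsilon)$ rounds, can be computed in time $M(K,\varepsilon)\,|I|^{O(K)}$.*
2. *Unless P = NP, the optimal value cannot be approximated within $\varepsilon$ in time polynomial in $|I|$ and $1/\varepsilon$. This holds even for guessing a binary state, with equal prices and no budget.*

Part 1 is proved in Appendix C.4, and part 2 in Appendix D.1.

## 6. Discussion

With boundedly many states, a bounded number of rounds captures almost all the value of adaptivity, however large the library. Three questions remain. First, how many rounds are needed? Our bound is enormous, and a polynomial in $1/\varepsilon$ is not ruled out. Second, can one always obtain exact incentives by raising the cap to $1+\varepsilon$, without the margin in Corollary 3.4? Third, can monotone likelihood ratios replace the bound on $K$ when the highest action is targeted?

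## Appendix A. Limitations

**Additive error.** The error $\varepsilon$ is measured in units of the payment cap. If differences in action costs are tiny relative to the cap, then $\varepsilon$ must be tiny too. Our results therefore do not subsume the exact, uncapped algorithms of Saig et al. for one evaluation.

**Constants.** The function $M$ is far too large for practical use, and we have not tried to optimize it.

## Appendix B. Proof Preliminaries

### B.1 Experiments as Operators

Consider continuous functions $F:\mathbb R_+^K\to\mathbb R$ satisfying $F(\lambda z)=\lambda F(z)$ for $\lambda\ge0$, with norm $\|F\|=\max_{|z|=1}|F(z)|$. Call $F$ *regular* if it is convex and 1-Lipschitz in $\ell_1$. Regular functions have norm at most $1$, and are closed under finite maxima.

An *experiment* is an operator $QF(z)=\mathbb E F(z\odot L)$, where $L$ is a random vector in $\mathbb R_+^K$ with mean $\mathbf 1$. We use the following facts throughout.

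- Experiments are linear and monotone. They have norm at most $1$, since $\mathbb E|z\odot L|=|z|$.
- Experiments commute, and a product of experiments is an experiment.
- If $F$ is regular, then $QF$ is regular, and $QF\ge F$ by Jensen's inequality.

For an evaluation $e$, draw $o$ from $\bar q^e=\frac1K\sum_\theta q^e_\theta$ and put $L_e=(q^e_\theta(o)/\bar q^e(o))_\theta$. This vector has mean $\mathbf 1$ and lies in $\Delta=\{x\ge0:|x|=K\}$. Its experiment is
$$Q_eF(z)=\sum_oF(z\odot q^e(o)).$$
Write $Q_A=\prod_{e\in A}Q_e$. The *size* of $e$ is $h_e=\mathbb E\|L_e-\mathbf 1\|_2^2\le K^2$.

Given a utility $u$, define for $B\subseteq E$
$$U_B(z)=\max_y\sum_\theta z_\theta\, u(\theta,y,d(B)),\qquad V_B=\max\Big\{U_B,\ \max_{e\notin B}Q_eV_{B\cup\{e\}}\Big\}.$$
These functions are regular. By backward induction, $V_B(z)/|z|$ is the optimal expected utility when $B$ has been run and the belief is $z/|z|$.

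Given a prior $z$ and a deterministic policy, each node $v$ of the decision tree has a vector $z_v$. It is the product of $z$ and the vectors $q^e(o)$ along the path to $v$. The probability of reaching $v$ is $|z_v|$.

### B.2 Information Eliminates a State

**Lemma B.1.** *Let $\psi(z)=(\prod_\theta z_\theta)^{1/K}$. Then $Q_e\psi\le \exp(-h_e/4K^3)\,\psi$.*

*Proof.* For $a\in(0,K]$, Taylor's theorem gives $\ln a\le(a-1)-(a-1)^2/2K^2$. So for $x\in\Delta$,
$$\psi(x)\le\exp\big(-\|x-\mathbf 1\|_2^2/2K^3\big)\le1-\|x-\mathbf 1\|_2^2/4K^3,$$
where the last step uses $e^{-a}\le1-a/2$ on $[0,1]$. Now apply $Q_e\psi=\mathbb E[\psi(L_e)]\,\psi$. ∎

### B.3 Boundedly Many Types

Fix $\xi\in(0,\frac12)$. Let $G$ be the experiment whose random vector has independent coordinates with density $\chi(a)\propto(\xi^2-(a-1)^2)_+^4$. This density is $C^3$, and $\|GF-F\|\le\xi$ for regular $F$. When $h_e>0$, define $\mathcal L_e=(Q_e-\mathrm{Id})/h_e$.

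**Lemma B.2.** *There is a computable $\Gamma=\Gamma(K,\xi)\ge1$ such that:*

1. *$\|\mathcal L_eGF\|\le\Gamma\|F\|$ for all $e$ and $F$.*
2. *For every $\eta>0$, evaluations can be divided into $t=t(K,\xi,\eta)$ types so that $\|(\mathcal L_e-\mathcal L_f)GF\|\le\eta$ whenever $e,f$ have the same type and $F$ is regular. For fixed $K,\xi,\eta$, the type is computable in polynomial time.*

*Proof.* Constants in $O(\cdot)$ depend only on $K$ and $\xi$. Fix $\|F\|\le1$ and $|z|=1$, and let $\varphi(x)=GF(z\odot x)$. For $\|x-\mathbf 1\|_2\le\frac12$, a change of variables gives
$$\varphi(x)=\int_{[0,3]^K}F(z\odot a)\prod_\theta\frac{\chi(a_\theta/x_\theta)}{x_\theta}\,da .$$
So on this ball, $\varphi$ has derivatives up to order three bounded by $O(1)$. On all of $\Delta$ we have $|\varphi|\le K$. Therefore
$$r(x):=\varphi(x)-\varphi(\mathbf 1)-\langle\nabla\varphi(\mathbf 1),x-\mathbf 1\rangle=O(\|x-\mathbf 1\|_2^2)\qquad\text{on }\Delta .$$
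Since $\mathbb EL_e=\mathbf 1$, we have $\mathcal L_eGF(z)=\mathbb E[r(L_e)]/h_e$. This proves part 1.

For part 2, let $F$ be regular, so that $r$ is $O(1)$-Lipschitz. Fix a rational $\rho\le\frac12$. Use a grid to partition $\{x\in\Delta:\|x-\mathbf 1\|_2>\rho\}$ into cells $\Omega$ of diameter at most $\rho^3$, and fix a point $x_\Omega$ in each. The *signature* of $e$ consists of
$$\Sigma_e=\frac{\mathbb E\big[(L_e-\mathbf 1)(L_e-\mathbf 1)^{\top};\ \|L_e-\mathbf 1\|_2\le\rho\big]}{h_e},\qquad m_e(\Omega)=\frac{\Pr[L_e\in\Omega]}{h_e}.$$
The entries of $\Sigma_e$ lie in $[-1,1]$, and $\sum_\Omega m_e(\Omega)\le\rho^{-2}$ by Markov's inequality. Taylor expansion near $\mathbf 1$, and the Lipschitz bound on each cell, give
$$\mathcal L_eGF(z)=\tfrac12\langle\nabla^2\varphi(\mathbf 1),\Sigma_e\rangle+\sum_\Omega r(x_\Omega)\,m_e(\Omega)+O(\rho).$$
Choose $\rho$ so that the error term is at most $\eta/4$. The main term is linear in the signature, with $O(1)$ coefficients that do not depend on $e$. The signature lies in a bounded set of bounded dimension. Rounding it to a fine enough grid defines the type. ∎

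## Appendix C. Tractability

### C.1 The Exchange Argument

In this subsection, all evaluations have $h_e>0$. Fix a rational $\xi\in(0,\frac12)$, with $G$ and $\Gamma$ as above. Define, in this order,
$$H=4K^3/\xi,\qquad H_1=H+1+K^2,\qquad\eta=\xi/H_1,\qquad t=t(K,\xi,\eta),\qquad\beta=\min\Big\{\frac{\eta}{\Gamma^2},\frac{\xi}{2\Gamma t}\Big\}.$$

**Classes.** Call $e$ *light* if $h_e\le\beta$, and *heavy* otherwise. The *weight* $w_e$ of a light evaluation is $h_e$. The weight of a heavy evaluation is $h_e$ rounded down to a multiple of $\beta^2$. In both cases $h_e/2\le w_e\le h_e$.

A *light class* consists of the light evaluations of one type. A *heavy class* consists of the heavy evaluations of one type and one weight. The number of classes is bounded in terms of $K$ and $\xi$. For $A\subseteq E$, let $w(A)$ be its total weight, and let $\mathbf w(A)=(w(A\cap\kappa))_\kappa$ be its vector of class weights.

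**Ideal experiments.** Fix a representative $f$ of each class $\kappa$.

- If $\kappa$ is light, let $S_\kappa(x)=\exp(x\mathcal L_f)$ for $x\ge0$. This is an experiment, since it runs a $\mathrm{Poisson}(x/h_f)$ number of independent copies of $f$.
- If $\kappa$ is heavy, let $S_\kappa(jw_f)=Q_f^{\,j}$ for integers $j\ge0$.

Put $S(\mathbf x)=\prod_\kappa S_\kappa(x_\kappa)$, so that $S(\mathbf x)S(\mathbf x')=S(\mathbf x+\mathbf x')$. Define the *gift* $\mathbf g$ by $g_\kappa=2\beta$ for light classes and $g_\kappa=0$ for heavy classes. Note that $|\mathbf g|\le\xi/\Gamma\le1$.

**Lemma C.1.** *For regular $F$ and $A\subseteq E$,*
$$\|(Q_A-S(\mathbf w(A)))G^2F\|\le4\eta\,w(A)\qquad\text{and}\qquad\|S(\mathbf g)G^2F-F\|\le3\xi .$$

*Proof.* Let $e$ lie in class $\kappa$, with representative $f$. If $e$ is light, then
$$Q_e-S_\kappa(h_e)=h_e(\mathcal L_e-\mathcal L_f)-\int_0^{h_e}(h_e-x)S_\kappa(x)\mathcal L_f^2\,dx .$$
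We have $\|\mathcal L_f^2G^2F\|=\|(\mathcal L_fG)^2F\|\le\Gamma^2$. So applying the display to $G^2F$ gives norm at most $h_e\eta+h_e^2\Gamma^2/2\le2\eta h_e$.

If $e$ is heavy, then $Q_e-Q_f=h_e(\mathcal L_e-\mathcal L_f)+(h_e-h_f)\mathcal L_f$, and $|h_e-h_f|\le\beta^2\le\beta h_e$. The norm is at most $h_e\eta+\beta h_e\Gamma\le2\eta h_e$.

In both cases the error is at most $4\eta w_e$. To obtain the first claim, replace the factors of $Q_A$ one at a time. The other factors commute with everything and preserve regularity.

For a light class, $S_\kappa(x)-\mathrm{Id}=\int_0^xS_\kappa(x')\mathcal L_f\,dx'$. Telescoping over classes gives $\|(S(\mathbf g)-\mathrm{Id})G^2F\|\le\Gamma|\mathbf g|\le\xi$. Adding $\|G^2F-F\|\le2\xi$ proves the second claim. ∎

**Blocks and fronts.** Order each class by non-decreasing $d_e/w_e$. In a heavy class, each evaluation is a *block*. Cut each light class into consecutive blocks, closing a block as soon as its weight reaches $\beta$. Light blocks weigh less than $2\beta$.

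A *front* is a set consisting of some initial blocks of each class. Let $\mathcal F$ be the family of fronts of weight at most $H_1$. In each class, every block except possibly the last weighs at least $\beta/2$. Hence $|\mathcal F|$ is bounded in terms of $K$ and $\xi$.

A *hybrid policy* moves between fronts in $\mathcal F$ until it has run weight at least $H$, and is unrestricted afterwards. Its value functions are $W_B=V_B$ if $w(B)\ge H$, and otherwise, for $B\in\mathcal F$,
$$W_B=\max\Big\{U_B,\ \max_{B'\in\mathcal F,\ B'\supsetneq B}Q_{B'\setminus B}W_{B'}\Big\}.$$
These functions are regular.

**Lemma C.2.** *For every utility and every prior $z$, we have $V_\emptyset(z)\le W_\emptyset(z)+19\xi$.*

*Proof.* Fix an optimal deterministic policy. Let $A_v$ be the set it has run on reaching node $v$. We define a *shadow* set $B_v$ along each path, in two phases.

*Phase 1.* In each class $\kappa$, let $B_v\cap\kappa$ be the longest union of initial blocks with weight at most $w(A_v\cap\kappa)$. Use this rule up to and including the first node $v_0$ with $w(B_{v_0})\ge H$. If there is no such node, let $v_0$ be the leaf of the path. Put $Z=A_{v_0}\cup B_{v_0}$.

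*Phase 2.* Below $v_0$, set $B_v\setminus Z=A_v\setminus Z$. In each class, let $B_v\cap Z\cap\kappa$ be the longest initial segment of $Z\cap\kappa$ with weight at most $w(A_v\cap Z\cap\kappa)$.

Define the remaining gift by $\mathbf g_v=\mathbf g+\mathbf w(B_v)-\mathbf w(A_v)$. We record four properties.

(i) *We have $\mathbf 0\le\mathbf g_v\le\mathbf g$.* In each class the shadow has no more weight than $A_v$. It falls short by less than the next block (phase 1) or the next element (phase 2), and does not fall short if nothing remains. In a light class, the shortfall is thus below $2\beta$. In a heavy class, it is a multiple of the common weight and smaller than that weight, so it is zero.

(ii) *We have $d(B_v)\le d(A_v)$.* Let $P$ be an initial segment of a list sorted by $d_e/w_e$, and let $A$ be a subset of the list with $w(P)\le w(A)$. Then $w(P\setminus A)\le w(A\setminus P)$, and every ratio in $P\setminus A$ is at most every ratio in $A\setminus P$. Hence $d(P)\le d(A)$. Apply this to each $\kappa$ in phase 1, and to each $Z\cap\kappa$ in phase 2.

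(iii) *In phase 1, $B_v\in\mathcal F$. Moreover, $w(Z)\le2H_1$.* If $v'$ is a phase 1 node with parent $v$, then (i) gives
$$w(B_{v'})\le w(A_{v'})\le w(B_v)+|\mathbf g|+K^2\le H_1.$$

(iv) *If $v'$ is a child of $v$, then $B_v\subseteq B_{v'}$ and $W_{B_v}\ge Q_{B_{v'}\setminus B_v}W_{B_{v'}}$.* The inclusion is clear within each phase. It holds across phases because $B_{v_0}\cap\kappa$ is an initial segment of $Z\cap\kappa$ with weight at most $w(A_{v_0}\cap\kappa)$. The inequality follows from the recursion for $W$ when $w(B_v)<H$, using (iii), and from the recursion for $V$ otherwise.

Now consider the potential
$$\Phi_v=S(\mathbf g_v)\,G^2\,W_{B_v}.$$
Suppose node $v$ runs $e$. All its children $v'$ have the same $B_{v'}$ and $\mathbf g_{v'}$. Let $N=B_{v'}\setminus B_v$. By the definition of the remaining gift,
$$\mathbf g_{v'}+\mathbf w(\{e\}\setminus N)=\mathbf g_v+\mathbf w(N\setminus\{e\}).$$
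Compare the operators $Q_eS(\mathbf g_{v'})$ and $Q_NS(\mathbf g_v)$. They share the factor $Q_{\{e\}\cap N}$. If we replace $Q_{\{e\}\setminus N}$ and $Q_{N\setminus\{e\}}$ by their ideal experiments, the two operators become equal. Write $X_v=N\,\triangle\,\{e\}$. Lemma C.1 and (iv) give
$$\begin{aligned}\sum_{v'}\Phi_{v'}(z_{v'})&=Q_eS(\mathbf g_{v'})G^2W_{B_{v'}}(z_v)\\&\le Q_NS(\mathbf g_v)G^2W_{B_{v'}}(z_v)+4\eta\,w(X_v)\,|z_v|\\&\le\Phi_v(z_v)+4\eta\,w(X_v)\,|z_v| .\end{aligned}\tag{1}$$

Along any path, every $X_v$ is contained in $Z$. Indeed, in phase 1 everything run lies in $Z$, and in phase 2 the policy and its shadow run the same evaluations outside $Z$. Each element of $Z$ is counted at most twice: once when the policy runs it, and once when the shadow does. So $\sum_vw(X_v)\le4H_1$ on every path.

Since $|z_v|$ is the probability of reaching $v$, summing (1) over the tree gives
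$$\sum_{\text{leaves }v}\Phi_v(z_v)\le\Phi_{\rm root}(z)+16\eta H_1=\Phi_{\rm root}(z)+16\xi .$$
At a leaf, $\Phi_v\ge W_{B_v}\ge U_{B_v}\ge U_{A_v}$, by Jensen's inequality and (ii). So the left side is at least $V_\emptyset(z)$. At the root, Lemma C.1 gives $\Phi_{\rm root}(z)\le W_\emptyset(z)+3\xi$. ∎

### C.2 Proof of Theorem 3.2

**Lemma C.3.** *In time $M(K,\varepsilon)\,|I|^{O(1)}$, one can partition $E$ into at most $M(K,\varepsilon)$ bundles with the following property. For every prior and utility, some policy that runs only whole bundles, and sees all their outcomes, is within $\varepsilon$ of optimal.*

*Proof.* An evaluation with $h_e=0$ has the same distribution in every state, so a policy can simulate it for free. Put all such evaluations in one bundle that is never run. This settles $K=1$.

For $K\ge2$, we use induction on $K$ and apply Appendix C.1 with $\xi=\varepsilon/40$. For each $B\in\mathcal F$ with $w(B)\ge H$ and each state $\theta$, consider the library $E\setminus B$ with state $\theta$ deleted. Apply the induction hypothesis to it with accuracy $\varepsilon/2$. Our partition is the common refinement of all the resulting partitions and all the sets in $\mathcal F$. Its size, and the number of recursive calls, are bounded in terms of $K$ and $\varepsilon$.

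Fix a prior $z$ and a utility $u$. Every front in $\mathcal F$ is a union of bundles. So we can follow an optimal hybrid policy until it stops or first reaches a node $v$ whose front $B$ has weight at least $H$.

At such a node, let $\theta$ minimize $(z_v)_\theta$, and let $z_v'$ be $z_v$ with that coordinate set to zero. Continue with the near-optimal policy for $(B,\theta)$, with prior proportional to $z'_v$ and utility $u(\cdot,\cdot,d(B)+\cdot)$. If an outcome occurs that is impossible outside state $\theta$, stop. Utilities are non-negative and $V_B$ is 1-Lipschitz, so this node contributes at least
$$V_B(z_v')-\tfrac\varepsilon2|z_v|\ \ge\ V_B(z_v)-\min_\theta(z_v)_\theta-\tfrac\varepsilon2|z_v| .$$

By Lemma B.1 and $w_e\le h_e$, the quantity $\psi(z_v)\exp(w(B)/4K^3)$ at any node of the hybrid policy is at least its sum over the children. Summing over the nodes where we switch,
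$$\sum_v\min_\theta(z_v)_\theta\le\sum_v\psi(z_v)\le e^{-H/4K^3}\psi(z)\le\xi .$$
Together with Lemma C.2, the total loss is at most $19\xi+\xi+\varepsilon/2=\varepsilon$. ∎

*Proof of Theorem 3.2.* Apply Lemma C.3, and let $M$ be the number of bundles. It remains to summarize their outcomes, and to find one policy that works for all utilities.

**Summaries.** To *coarsen* an evaluation at mesh $\zeta$, merge the outcomes whose vectors $L$ lie in the same grid cell of side $\zeta$. At most $(K/\zeta+1)^K$ outcomes remain. The new vector is $L'=\mathbb E[L\mid\text{cell}]$, so $\|L-L'\|_\infty\le\zeta$. Hence the experiment changes by at most $\zeta$ in norm on every regular function.

Process each bundle $P$ one evaluation at a time. Pair the current summary with the next outcome, and coarsen at mesh $\varepsilon/|E|$. At the end, coarsen once more at mesh $\varepsilon/M$. The final summary has boundedly many values. On regular functions, its experiment is within $\varepsilon|P|/|E|+\varepsilon/M$ of $Q_P$.

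These errors sum to at most $2\varepsilon$ over all bundles. By backward induction on the set of bundles not yet run, the optimal value falls by at most $2\varepsilon$. So for every prior and utility, the summarized library $E^*$ is within $3\varepsilon$ of optimal.

The intermediate summaries have $(K|E|/\varepsilon+1)^K$ values at most. Their probabilities share a common denominator, the product of the input denominators. So they can be computed exactly within the stated time.

**One policy for all utilities.** Fix a policy $\pi$ on $E$. Only finitely many pairs $(y,C)$ can occur under any policy. Restricted to these pairs, the functions $\phi(y,C)\in[0,1]$ that are non-increasing in $C$ form a polytope.

Consider the following finite zero-sum game. The maximizer picks a deterministic policy $\pi^*$ on $E^*$. The minimizer picks a state $\theta$ and a function $\phi$ representing a vertex of the polytope. The payoff is $\mathbb E_\theta^{\pi^*}\phi-\mathbb E_\theta^\pi\phi$.

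A mixed strategy of the minimizer amounts to a prior and a utility, so the maximizer has a reply with payoff at least $-3\varepsilon$. By the minimax theorem, one randomized $\pi^*$ achieves this against every $\theta$ and $\phi$. Thus $E^*$ is a $3\varepsilon$-kernel, and rescaling $\varepsilon$ finishes the proof. ∎

### C.3 Proofs of Theorem 3.3 and Corollary 3.4

Kernels control bounded utilities, whereas spending may be very large. The next lemma closes this gap.

**Lemma C.4.** *Let $\alpha\in(0,1)$. Suppose that, under some distribution, the spendings $C$ and $C'$ of policies $\pi$ and $\pi'$ satisfy $\Pr[C'>x]\le\Pr[C>x]+\alpha^2$ for all $x\ge0$, and that $C\le b$. By letting $\pi'$ quit early, we obtain a policy $\pi''$ that never spends more than $b$. Under the given distribution, $\pi''$ quits with probability at most $3\alpha$, and $\mathbb EC''\le\mathbb EC$.*

*Proof.* Let $\tau=\min\{x\ge0:\Pr[C>x]\le\alpha\}$, so $\tau\le b$. The policy $\pi''$ quits at once with probability $\alpha$. Otherwise it follows $\pi'$, but quits before any purchase that would take its spending above $\tau$. It quits with probability at most $\alpha+(\alpha+\alpha^2)\le3\alpha$. Since $\Pr[C>x]>\alpha$ for $x<\tau$,
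$$\mathbb EC''\le(1-\alpha)\int_0^\tau\big(\Pr[C>x]+\alpha^2\big)dx\le(1-\alpha)(1+\alpha)\,\mathbb EC\le\mathbb EC.\qquad∎$$

*Proof of Theorem 3.3.* Let $\alpha=\varepsilon/5$, and compute an $\alpha^2$-kernel of each $E_k$. For each signal $k$ and each deterministic kernel policy $\sigma$ that respects the budget, introduce a variable $x_{k,\sigma}\ge0$, with $\sum_\sigma x_{k,\sigma}=1$. There are at most $\ell\cdot M(K,\varepsilon)$ variables. Every $T_j$ and $D_j$ is a linear function of them, with coefficients that we can compute exactly. The algorithm minimizes $T_i+D_i$ subject to the $\varepsilon$-IC constraints.

Suppose that $\mathrm{OPT}_i<\infty$, and let $\pi$ be an optimal IC contract. We exhibit a feasible solution that costs no more. Replace the policy for each signal by the kernel policy of Definition 3.1, and call the resulting contract $\pi'$. Apply the definition to the utilities $y$, $1-y$ and $\mathbb 1[C\le x]$, and average over $(\theta,k)$. This gives
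$$|T_j(\pi')-T_j(\pi)|\le\alpha^2\quad\text{for all }j,\qquad\Pr\nolimits_i[C'>x]\le\Pr\nolimits_i[C>x]+\alpha^2 .$$

Apply Lemma C.4 under action $i$, paying zero upon quitting. The resulting contract $\pi''$ respects the budget. Quitting can only lower payments, so
$$D_i(\pi'')\le D_i(\pi),\qquad T_i(\pi'')\ge T_i(\pi)-4\alpha,\qquad T_j(\pi'')\le T_j(\pi)+\alpha\quad\text{for all }j .$$
If $T_i(\pi'')>T_i(\pi)$, cancel the payment with the probability that makes the two equal. This preserves the three inequalities. The contract is now $5\alpha$-IC, and its total cost is at most $\mathrm{OPT}_i$. ∎

*Proof of Corollary 3.4.* For part 1, run Theorem 3.3 with accuracy $\varepsilon\gamma/(1+\varepsilon)$. Then $T_i-T_j\ge(c_i-c_j)/(1+\varepsilon)$ for all $j\ne i$. Multiply all payments by $1+\varepsilon$.

For part 2, use the strict contract with probability $\varepsilon$, and an optimal contract otherwise. This mixture has margin $\varepsilon\gamma$ and total cost at most $\mathrm{OPT}_i+\varepsilon\Lambda$. So it remains IC if $c_i$ is raised by $\varepsilon\gamma$. Run Theorem 3.3 on that modified setting with accuracy $\varepsilon\gamma$. The output is IC in the original setting. ∎

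### C.4 Proof of Theorem 5.1, Part 1

Let $\alpha=\varepsilon/4$. Compute an $\alpha^2$-kernel, and find its best policy within the budget by backward induction.

To bound the loss, imitate an optimal policy on the kernel, and apply Lemma C.4 under the prior, with an arbitrary decision upon quitting. Expected spending does not rise, and expected reward falls by at most $\alpha^2+3\alpha\le\varepsilon$. ∎

## Appendix D. Hardness

### D.1 Proofs of Theorem 4.1 and Theorem 5.1, Part 2

Let the states and the decisions be $\{0,1\}$. For $\omega\in\{0,1\}$, define
$$J_\omega(\pi)=\Pr\nolimits_1[y=1]-2\Pr\nolimits_0[y=1]-\mathbb E_1C-2\omega\,\mathbb E_0C,\qquad J^*_\omega=\max_\pi J_\omega(\pi).$$

**Lemma D.1.** *For each $\omega\in\{0,1\}$, approximating $J_\omega^*$ within an inverse polynomial additive error is NP-hard, even with equal prices.*

*Proof.* Take a loopless digraph on $[m]$, and let $a_{fe}\in\{0,1\}$ indicate the arc $f\to e$. Let $\nu$ be the minimum, over orderings of $[m]$, of the number of arcs $f\to e$ with $f$ before $e$. This is the size of a minimum feedback arc set, which is NP-hard to compute (Karp, 1972).

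**Construction.** Put $\bar m=m+2$ and $\delta=1/(8m\bar m)$. For $j,f\in[m]$, define
$$s_j=\frac j{\bar m},\qquad t_f=\frac{f+1}{\bar m},\qquad\mu_f=2m(1+\omega t_f)-\frac{f(f+1)}{2\bar m}\in[m,4m].$$
For each vertex $e$, let $\gamma_e(-1)=\gamma_e(0)=0$, and let
$$\gamma_e(f)=\frac{f(f+1)}2+\bar m\delta\mu_fa_{fe},\qquad x_{ej}=\gamma_e(j)-2\gamma_e(j-1)+\gamma_e(j-2).$$
Since $\bar m\delta\mu_f\le\frac12$, we have $x_{ej}\in[0,2]$. Summing second differences gives $\sum_jx_{ej}(f+1-j)_+=\gamma_e(f)$, and therefore
$$2m(1+\omega t_f)-\sum_jx_{ej}(t_f-s_j)_+=\mu_f(1-\delta a_{fe}).\tag{2}$$

Let $p>0$ be a sufficiently small inverse polynomial in $m$. We write $\tilde O(p^a)$ for a quantity bounded in absolute value by $p^a$ times a fixed polynomial in $m$. Each vertex $e$ is an evaluation of price $d=2mp$, with these outcome probabilities:

| Outcome | State 0 | State 1 |
|---|---|---|
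| proof | $0$ | $8\bar md$ |
| good | $p\,t_e/(2\mu_e)$ | $p/\mu_e$ |
| bad $j$, for $j\in[m]$ | $p\,x_{ej}$ | $p\,x_{ej}s_j$ |
| null | remainder | remainder |

Any run of null outcomes has probability $1-\tilde O(p)$ in both states.

**Savings from stopping.** It suffices to consider deterministic policies that decide optimally at the leaves. For a leaf $v$, let $z_v$ be its vector of probabilities in the two states, and let $E_v$ be the set of evaluations not run. Put $U(z)=(z_1-2z_0)_+$ and $\rho(z)=z_1+2\omega z_0$.

Running everything yields $J_{\rm all}=Q_EU(\mathbf 1)-dm\rho(\mathbf 1)$. Since $\sum_vQ_{E_v}U(z_v)=Q_EU(\mathbf 1)$ and $\sum_vz_v=\mathbf 1$, we have
$$J_\omega(\pi)=J_{\rm all}+\sum_v\sigma_v,\qquad\text{where}\quad\sigma_v=d\,|E_v|\,\rho(z_v)-(Q_{E_v}U-U)(z_v).$$
We classify the leaves with $z_v\neq0$ by their non-null outcomes.

1. *None, or just one bad outcome.* The odds $2z_{v,0}/z_{v,1}$ lie in $[1,3\bar m]$. So $U(z_v)=0$ and $\rho(z_v)\le4\bar mz_{v,1}$. In state 1, the set $E_v$ yields a proof with probability at least $4\bar md|E_v|$. Hence $Q_{E_v}U(z_v)\ge4\bar md|E_v|z_{v,1}$, and $\sigma_v\le0$.

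2. *Just one proof.* Here $z_{v,0}=0$, so further evaluations have no value. Thus $\sigma_v=8\bar md^2|E_v|+\tilde O(p^3)$.

3. *Just one good outcome, from $f$.* Here $z_v=(p/\mu_f)(t_f/2,\,1)+\tilde O(p^2)$. Experiments preserve linear functions, so in $Q_{E_v}U-U$ we may replace $U$ by $U^-(z)=(2z_0-z_1)_+$. Since $t_f\le1-1/\bar m$, we have $U^-(z_v)=0$.

   Now expand $Q_{E_v}U^-(z_v)$ over the outcome records of $E_v$. Records with no bad outcome contribute zero. Records with two or more non-null outcomes contribute $\tilde O(p^3)$ in total. The record whose only non-null outcome is bad $j$ from $e$ contributes $(p^2/\mu_f)\,x_{ej}(t_f-s_j)_++\tilde O(p^3)$. By (2),
   $$\sigma_v=p^2\sum_{e\in E_v}(1-\delta a_{fe})+\tilde O(p^3).$$

4. *Two or more.* These leaves have total probability $\tilde O(p^2)$, and $\sigma_v\le dm\rho(z_v)$. So their contribution is at most $\tilde O(p^3)$.

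**The optimal value.** Order the evaluations as the policy runs them when all outcomes are null, and append the others arbitrarily. Each $f$ gives rise to at most one leaf of kind 2 and one of kind 3. At those leaves, $E_v$ contains only evaluations later than $f$. All the main terms in cases 2 and 3 are non-negative, so
$$J^*_\omega\le J_{\rm all}+(8\bar md^2+p^2)\binom m2-\delta p^2\nu+\tilde O(p^3).$$

Conversely, follow an ordering that attains $\nu$. Stop at the first non-null outcome if it is a proof or a good outcome, and otherwise run everything. This policy has $E_v=\emptyset$ at leaves of kinds 1 and 4. So it attains the bound up to $\tilde O(p^3)$.

We can compute $J_{\rm all}$ within $\tilde O(p^3)$ in polynomial time, by summing over records with at most two non-null outcomes. Choose $p$ so that each of these two total errors is below $\delta p^2/10$. Then an estimate of $J^*_\omega$ within $\delta p^2/10$ determines the integer $\nu$. ∎

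*Proof of Theorem 5.1, part 2.* Take the prior $(\frac23,\frac13)$ on states $(0,1)$, and reward $1$ for a correct guess. Expected reward minus expected spending equals $(2+J_1(\pi))/3$, so Lemma D.1 applies. ∎

*Proof of Theorem 4.1.* Use the library of Lemma D.1 with $\omega=0$. Let action $i\in\{0,1\}$ produce state $i$, and target action 1. Set $c_0=0$ and $c_1=c$. Every contract satisfies
$$J_0=2(T_1-T_0)-(T_1+D_1).$$
For each multiple $c$ of $\varepsilon$ in $[0,1]$, obtain an $\varepsilon$-estimate $v(c)$.

If $v(c)$ is finite, then some contract has $T_1-T_0\ge c-\varepsilon$ and total cost at most $v(c)+\varepsilon$. So $2c-v(c)\le J_0^*+3\varepsilon$.

Conversely, a maximizer of $J_0$ has $T_1-T_0\ge0$, because $J_0^*\ge0$. Let $c$ be its value of $T_1-T_0$, rounded down to a multiple of $\varepsilon$. The maximizer is IC for this $c$, so $2c-v(c)\ge J_0^*-3\varepsilon$.

Thus $\max_c(2c-v(c))$ is within $3\varepsilon$ of $J_0^*$. By Lemma D.1, computing it in time polynomial in $|I|$ and $1/\varepsilon$ would imply P = NP. ∎

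### D.2 Proof of Proposition 4.2

**Part 1.** Computing the exact total variation distance between two product distributions on $\{0,1\}^m$ is #P-hard (Bhattacharyya et al., 2023). Make each coordinate a free evaluation, and let actions 0 and 1 produce the two distributions, with $c_0=0$. The maximum of $T_1-T_0$ is the total variation distance. So $\mathrm{OPT}_1<\infty$ exactly when this distance is at least $c_1$. The distance has a known denominator of polynomial length, so binary search on $c_1$ computes it.

**Part 2.** Given a set system and an integer $b$, it is NP-hard to distinguish the case that $b$ sets cover the universe from the case that any $b$ sets cover at most $\frac23$ of it (Feige, 1998).

Create a target action of cost $1$, and an action of cost $0$ for each element. Let the state equal the action. Each set is a unit-price evaluation that fails if the state is one of its elements, and passes otherwise. The budget is $b$.

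If a cover exists, run it and pay $1$ when every evaluation passes. This contract is IC.

In the other case, consider any deterministic policy within the budget. Under the target action, it runs at most $b$ evaluations, and all of them pass. At least a third of the elements produce the same outcomes, and hence the same payment. So the average of $T_{\rm target}-T_j$ over elements $j$ is at most $\frac23$, and the same holds for randomized contracts. A $\frac14$-IC contract would need this difference to be at least $\frac34$ for every $j$, so none exists. ∎
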